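\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\bh}{\mathrm{BH}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rtt}[1]{\R^p_{#1\text{-}\mathrm{tt}}(\np)}
\newcommand{\pjk}{\p^{\bh_j[1]:\bh_k[1]}}
\newcommand{\pkj}{\p^{\bh_k[1]:\bh_j[1]}}
\DeclareMathOperator{\sel}{sel}

\title{Query Order by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short, self-contained proof of the query order theorem of
Hemaspaandra, Hempel, and Wechsung: a query to $\bh_j$ followed by a query to
$\bh_k$ is worth exactly $j+2k$ parallel queries to NP, except that it is
worth one fewer when $j$ is even and $k$ is odd. The original proof analyzes
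the mind changes along all ascending paths of a hypercube. We instead round
the number of ``yes'' answers to the parity of the output, after which the
exceptional case can be read off from two entries of a truth table. The same
argument handles arbitrary query trees.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper is about why the order of two queries matters. A doctor who may
run one quick test and one elaborate test does well to run the quick one
first, since its result tells her which elaborate test to choose.

Hemaspaandra, Hempel, and Wechsung~\cite{hhw} measured this effect exactly
for the levels $\bh_1,\bh_2,\ldots$ of the boolean hierarchy~\cite{cgh}. Let
$\pjk$ be the class of sets decidable in polynomial time by asking one
question of a $\bh_j$ oracle and then one question of a $\bh_k$ oracle. Let
$\rtt{n}$ be the class of sets decidable in polynomial time with $n$
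nonadaptive questions to an NP oracle~\cite{lls}. Their main
theorem~\cite[Theorem~3.6]{hhw} is that, for all $j,k\geq 1$,
\[
\pjk=
\begin{cases}
\rtt{(j+2k-1)} & \text{if $j$ is even and $k$ is odd,}\\
\rtt{(j+2k)}   & \text{otherwise.}
\end{cases}
\]

The number $j+2k$ is easy to explain: $j$ NP questions settle the first
query, and $k$ settle each of the two possible second queries. The difficulty
is to save a question in the even/odd case. The proof in~\cite{hhw} labels a
hypercube with the machine's outputs and bounds the number of mind changes on
every ascending path. It reduces to four acceptance schemes, puts the paths
in a normal form, identifies three patterns that waste a mind change (one by
an odd-cycle argument), and shows that some pattern always occurs.

We need none of these steps. Given any truth table, count the ``yes'' answers
and, if necessary, subtract one, so that the result is odd exactly when the
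output differs from the output on all-``no'' answers. This rounded count is
monotone \emph{whatever the table is}, so its thresholds are NP questions.
Only the all-``yes'' answers could reach the top threshold. Thus the first
and last entries of the table tell us whether the top question can be
dropped. The same step supplies the normal form used for the reverse
inclusion, so the proof rests on no outside result. It also gives the
extension to query trees~\cite[Theorems~4.1 and~4.3]{hhw}.

Several ingredients are due to others. The normal form in
Lemma~\ref{l:round}(a) is that of K\"obler, Sch\"oning, and
Wagner~\cite{ksw}. It is usually proved by maximizing the number of mind
changes, as in Beigel~\cite{bei} and, for boolean functions, in Blais et
al.~\cite{bcost}. The thresholds of our rounded count are slice functions in
the sense of Berkowitz~\cite{ber}, whose monotonicity is a familiar tool of
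circuit complexity. For the reverse inclusion we cut a chain of NP sets into
the same blocks as~\cite{hhw} does, and check all parities at once. What we
contribute is the replacement of the mind change analysis by rounding and the
two-entry test of Lemma~\ref{l:round}(b).

Closely related is the work of Agrawal, Beigel, and Thierauf~\cite{abt}. In
the formulation given in~\cite{hhw}, they show that machines required to
output their second answer yield $\bh_{j+2k-1}$ if $j\not\equiv k\pmod 2$,
and $\bh_{j+2k}$ otherwise. Query order is also treated in Hempel's
thesis~\cite{hem} and in the survey~\cite{hhh}. The survey gives a direct
argument for one acceptance scheme with $j=2$ and $k=1$, and cautions that it
does not extend neatly to the theorem. The proofs in~\cite{hhw,hhh} are the
ones with which we have compared ours in detail, and we know of no earlier
proof of the full theorem that avoids a mind change analysis.

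\section{Preliminaries}\label{s:prelim}

We identify a set with its characteristic function. We write $\oplus$ for
exclusive or (on sets, symmetric difference) and $\equiv$ for congruence
modulo~2. Vectors in $\{0,1\}^n$ are ordered coordinatewise, and $|z|$ is the
number of ones in $z$.

Abbreviate $\rtt{n}$ to $\R_n$, with $\R_0=\p$. Then $L\in\R_n$ if and only
if
\begin{equation}\label{e:tt}
L(x)=f_x(Z_1(x),\ldots,Z_n(x))\qquad\text{for all $x$,}
\end{equation}
for some $Z_1,\ldots,Z_n\in\np$ and some table $f_x:\{0,1\}^n\to\{0,1\}$
computable from $x$ in polynomial time. (In one direction, let $Z_i$ be the
set of inputs whose $i$th query is answered ``yes.'' In the other, use the
marked union of the $Z_i$ as the oracle.) Clearly $\R_n$ is closed under
complement and is contained in $\R_{n+1}$.

The class $\bh_n$ consists of the sets $D_1-(D_2-(\cdots-D_n))$ with all
$D_i\in\np$. A string lies in such a set exactly when it lies in an odd
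number of the sets $C_i=D_1\cap\cdots\cap D_i$. This gives the standard
description by chains~\cite{cgh}:
\begin{equation}\label{e:bh}
\bh_n=\{\,C_1\oplus\cdots\oplus C_n \mid
C_1\supseteq\cdots\supseteq C_n,\ \text{all } C_i\in\np\,\}.
\end{equation}
Working term by term, one sees that $\bh_n$ is closed under preimages of
polynomial-time functions and under marked unions $0X\cup 1Y$.

As usual, a clock and dummy queries ensure that our machines run in
polynomial time and ask exactly the prescribed queries, whatever answers they
receive. To describe branching on a first query we write
\[
\sel(A,U,V)=(U-A)\cup(V\cap A)
\]
for the set that agrees with $U$ outside $A$ and with $V$ inside $A$.
Finally, for $j\geq 1$ and $k,l\geq 0$, let
\[
\mu(j,k,l)=
\begin{cases}
j+k+l-1 & \text{if $j$ is even and $l$ is odd,}\\
j+k+l   & \text{otherwise.}
\end{cases}
\]

\section{The Power of Two Ordered Queries}\label{s:order}

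We first prove the rounding lemma, and then use it to find the exact power of
one branching step. The main theorem follows at once.

\begin{lemma}\label{l:round}
Let $L$ be as in~\eqref{e:tt}, and define $E\in\p$ by $E(x)=f_x(0^n)$. There
are $\np$ sets $C_1\supseteq\cdots\supseteq C_n$ such that:
\begin{enumerate}
\item[\rm(a)] $L=E\oplus C_1\oplus\cdots\oplus C_n$.
\item[\rm(b)] If $f_x(0^n)+f_x(1^n)\not\equiv n$ for all $x$, then
$C_n=\emptyset$, and so $L\in\R_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\{0,1\}^n$, define $h_x(z)$ by
\[
h_x(z)\in\{\,|z|-1,\ |z|\,\}
\qquad\text{and}\qquad
h_x(z)\equiv f_x(0^n)+f_x(z).
\]
The function $h_x$ is monotone, because $y\leq z$ and $y\neq z$ imply
\[
h_x(y)\leq|y|\leq|z|-1\leq h_x(z).
\]
Since $h_x(0^n)=0$, its values lie in $\{0,\ldots,n\}$. Put
$Z(x)=(Z_1(x),\ldots,Z_n(x))$ and
\[
C_i=\{\,x\mid h_x(Z(x))\geq i\,\}.
\]
By monotonicity $C_i\in\np$: guess $y$ with $h_x(y)\geq i$, and verify that
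$x\in Z_s$ for each $s$ with $y_s=1$. Exactly $h_x(Z(x))$ of the sets $C_i$
contain $x$, and $h_x(Z(x))\equiv E(x)+L(x)$. This proves~(a). For~(b), note
that $h_x(z)=n$ requires both $z=1^n$ and $f_x(0^n)+f_x(1^n)\equiv n$.
\end{proof}

\begin{lemma}\label{l:branch}
For $j\geq 1$ and $k,l\geq 0$,
\[
\{\,\sel(A,U,V)\mid A\in\bh_j,\ U\in\R_k,\ V\in\R_l\,\}=\R_{\mu(j,k,l)}.
\]
\end{lemma}

\begin{proof}
($\subseteq$) By~\eqref{e:bh} and Lemma~\ref{l:round}(a), we can write
\[
A=A_1\oplus\cdots\oplus A_j,\qquad
U=E\oplus U_1\oplus\cdots\oplus U_k,\qquad
V=F\oplus V_1\oplus\cdots\oplus V_l,
\]
with $E,F\in\p$ and the other $n=j+k+l$ sets in NP. Over these $n$ sets,
$\sel(A,U,V)$ has the table
\[
f_x(a,u,v)\equiv
\begin{cases}
E(x)+|u| & \text{if $|a|$ is even,}\\
F(x)+|v| & \text{if $|a|$ is odd,}
\end{cases}
\]
where $a$, $u$, $v$ have $j$, $k$, $l$ bits. So $\sel(A,U,V)\in\R_n$. If $j$
is even, both $0^n$ and $1^n$ fall under the first line, and hence
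$f_x(0^n)+f_x(1^n)\equiv k$. If in addition $l$ is odd, then
$k\not\equiv n$, and Lemma~\ref{l:round}(b) gives $\sel(A,U,V)\in\R_{n-1}$.

\medskip
($\supseteq$) Let $m=\mu(j,k,l)$ and $L\in\R_m$. Write
$L=E\oplus C_1\oplus\cdots\oplus C_m$ as in Lemma~\ref{l:round}(a). Let $r$
be the largest odd number not exceeding $j$, and let $t=m-j-k$. Then
$0\leq t\leq l$, and $t$ is even whenever $j$ is even. Cut the list
$C_1,\ldots,C_m$ into four consecutive, possibly empty, blocks of lengths
\[
k,\qquad r,\qquad t,\qquad j-r.
\]
Let $X$ be the exclusive or of the first block, $Y$ that of the third, and
$A$ that of the second and fourth together. Then $A\in\bh_j$
by~\eqref{e:bh}, and
\[
L=E\oplus X\oplus A\oplus Y.
\]
The sets containing a given $x$ form an initial segment of the list.
Consequently, either value of $A(x)$ reveals one of $X(x)$ and $Y(x)$:
\begin{itemize}
\item If $x\in A$, the segment extends past the first block, so
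$X(x)\equiv k$.
\item If $x\notin A$, then $Y(x)=0$. This is clear if the segment misses the
third block. Otherwise it covers the second block, and since $r$ is odd and
$x\notin A$, it must reach the fourth. Then $j>r$, so $j$ and $t$ are even,
and $x$ lies in all $t$ sets of the third block.
\end{itemize}
Thus $L=\sel(A,U,V)$, where $U(x)\equiv E(x)+X(x)$ and
$V(x)\equiv E(x)+k+1+Y(x)$. By~\eqref{e:tt}, $U\in\R_k$ and
$V\in\R_t\subseteq\R_l$.
\end{proof}

\begin{theorem}[Hemaspaandra, Hempel, and Wechsung]\label{t:main}
For all $j,k\geq 1$,
\[
\pjk=
\begin{cases}
\rtt{(j+2k-1)} & \text{if $j$ is even and $k$ is odd,}\\
\rtt{(j+2k)}   & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:branch} with $l=k$, it is enough to show that $\pjk$ consists
of the sets $\sel(A,U,V)$ with $A\in\bh_j$ and $U,V\in\R_k$.

Given a machine and its oracles, let $A\in\bh_j$ be the set of inputs whose
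first query is answered ``yes.'' Let $U$ and $V$ be the sets accepted when
the first answer is forced to be ``no'' and ``yes,'' respectively. Each is
decided by one $\bh_k$ query, and so is in $\R_k$ by~\eqref{e:bh}. The
machine accepts $\sel(A,U,V)$.

Conversely, given $A$, $U$, and $V$, use Lemma~\ref{l:round}(a) to write
$U=E\oplus X$ and $V=F\oplus Y$ with $E,F\in\p$ and $X,Y\in\bh_k$. Take $A$
and $0X\cup 1Y$ as the oracles, and ask whether $x\in A$. On ``no,'' query
$0x$ and output $E(x)\oplus X(x)$. On ``yes,'' query $1x$ and output
$F(x)\oplus Y(x)$.
\end{proof}

The proof uses only that NP contains P and is closed under union,
intersection, and polynomial-time many-one reductions. Indeed, the guess in
Lemma~\ref{l:round} is just the finite union
\[
C_i=\bigcup_{y\in\{0,1\}^n}
\Bigl(\{\,x\mid h_x(y)\geq i\,\}\cap\bigcap_{s:\,y_s=1}Z_s\Bigr).
\]
So the theorem holds over every class with these properties, an observation
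that~\cite{hhw} credits to J.~Rothe.

The two-entry test also explains the different parity condition
in~\cite{abt}. If the machine must output its second answer, then
$E=F=\emptyset$ and $l=k$ in the table of Lemma~\ref{l:branch}. Hence
$f_x(0^n)=0$ and $f_x(1^n)\equiv k$, whatever $j$ is. Since
$n=j+2k\equiv j$, Lemma~\ref{l:round} puts the accepted set in $\bh_{j+2k}$,
and in $\bh_{j+2k-1}$ when $j\not\equiv k$.

The consequence for query order drawn in~\cite{hhw} follows as it does there.
Here, and only here, we use Kadin's theorem~\cite{kad}: if $\bh_q$ is closed
under complement for some $q\geq1$, then the polynomial hierarchy collapses.

\begin{corollary}
Let $1\leq j<k$. If $j$ is even and $k=j+1$, then $\pjk=\pkj$. In every other
case this equality implies that the polynomial hierarchy collapses.
\end{corollary}

\begin{proof}
The difference $\mu(j,k,k)-\mu(k,j,j)$ is $k-j-1$ if $j$ is even and $k$ is
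odd, and is at least $k-j$ otherwise. So it is zero if $j$ is even and
$k=j+1$, and positive in all other cases. In those cases the equality gives
$\R_{q}=\R_{q+1}$ for $q=\mu(k,j,j)$. By Lemma~\ref{l:round}(a), each set in
$\R_q$ is an exclusive or of $q+1$ NP sets, and applying the lemma to this
parity table puts the set in $\bh_{q+1}$. Hence
$\R_q\subseteq\bh_{q+1}\subseteq\R_{q+1}=\R_q$, and $\bh_{q+1}$ is closed
under complement.
\end{proof}

\section{General Case}\label{s:general}

Lemma~\ref{l:branch} allows the two branches to differ in power, so longer
query patterns need no further analysis.

A \emph{query tree} $T$ is either a leaf, or a root with a label $j\geq 1$
and two subtrees $T_0$ and $T_1$ that are query trees. A machine of shape $T$
has, for each internal node, an oracle from the level of the boolean
hierarchy named by that node's label. Starting at the root, it asks one query
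at each internal node it visits, and moves to the first subtree on ``no'' and
to the second on ``yes.'' Let $\p^{(T)}$ be the class of sets accepted by
polynomial-time machines of shape $T$. Put $m(T)=0$ if $T$ is a leaf, and
otherwise
\[
m(T)=\mu\bigl(j,\,m(T_0),\,m(T_1)\bigr).
\]
Since $\mu(j,0,0)=j$, this is the recursion of~\cite{hhw}, started one level
lower.

\begin{theorem}[Hemaspaandra, Hempel, and Wechsung]\label{t:tree}
For every query tree $T$, $\p^{(T)}=\rtt{m(T)}$.
\end{theorem}

\begin{proof}
We use induction on $T$. For a leaf, both sides are P. Otherwise $\p^{(T)}$
consists of the sets $\sel(A,U,V)$ with $A\in\bh_j$, $U\in\p^{(T_0)}$, and
$V\in\p^{(T_1)}$. For one inclusion, force the first answer as in the proof
of Theorem~\ref{t:main}. For the other, ask whether $x\in A$ and then run the
machine for $U$ or for $V$. By induction $\p^{(T_0)}=\R_{m(T_0)}$ and
$\p^{(T_1)}=\R_{m(T_1)}$, so Lemma~\ref{l:branch} gives
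$\p^{(T)}=\R_{m(T)}$.
\end{proof}

For example, a $\bh_j$ query that is followed by a $\bh_k$ query on ``no''
and by a $\bh_l$ query on ``yes'' is worth exactly $\mu(j,k,l)$ parallel
queries to NP. This is Theorem~4.1 of~\cite{hhw}.

\end{document}
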